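\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\ac}{\alpha_{\rm C}}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\sg}{\mathsf g}
\newcommand{\ft}{\mathfrak t}

\title{Nakao's problem in three space dimensions: blow-up without sign conditions and exact asymptotics of the lifespan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
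We consider the system $\partial_t^2u-\Delta u+\partial_tu=|v|^p$, $\partial_t^2v-\Delta v=|u|^q$ in $\R^3$. Its critical curve for positive data was found by Georgiev and Kita. We remove the positivity assumption and show that a nontrivial global solution with smooth, compactly supported data exists if and only if $q>(3p+2)/p^2$. For $3<p<5$, this threshold differs from the one for positive data. We then determine the lifespan of small solutions asymptotically, including the leading constant, for every pair of exponents in the blow-up range. Below the critical curve, the rescaled lifespan converges to the blow-up time of one of three limit problems. On the curve, the rescaled logarithm of the lifespan converges to an explicit number.
\end{abstract}

\section{Introduction}

\subsection{Nakao's problem and related results}

Let $p,q>1$ and $\ep>0$. We study the Cauchy problem
\begin{equation}\label{nakao}
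\left\{\begin{aligned}
&\partial_t^2u-\Delta u+\partial_tu=|v|^p,&&t>0,\ x\in\R^3,\\
&\partial_t^2v-\Delta v=|u|^q,&&t>0,\ x\in\R^3,\\
&(u,\partial_tu,v,\partial_tv)(0)=\ep(u_0,u_1,v_0,v_1),
\end{aligned}\right.
\end{equation}
with real data in $C_c^\infty(\R^3)$. Nakao's problem asks for which $(p,q)$ small solutions are global. We write
\[
N=pq-1,\qquad A=\frac{p+1}{N},\qquad a=\min\{p,3\},\qquad \ac=A-\frac a2 .
\]

Two results on the scalar equation $\partial_t^2w-\Delta w=|w|^p$ in $\R^3$, $1<p<1+\sqrt2$, serve as our models. John \cite{John} proved that every nontrivial solution with compactly supported data blows up. Lindblad \cite{Lindblad} proved that the lifespan, multiplied by the appropriate power of the size of the data, has a limit. For the scalar damped wave equation, the blow-up theorems of Todorova and Yordanov \cite{TY} and Zhang \cite{Zhang} require a sign condition on integrals of the data.

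For Nakao's problem, blow-up was proved in parts of the $(p,q)$-plane by Wakasugi \cite{Wakasugi}, Chen and Reissig \cite{CR}, and Kita and Kusaba \cite{KK}, all under sign conditions. The last two papers also bound the lifespan $T_\ep$ from above. In three dimensions, the bound in \cite{CR} is $T_\ep\le C\ep^{-1/F}$, where $p,q\le3$ and
\[
F=\max\Big\{\frac{2+1/p}{N}-1,\ \frac{2p+1}{N}-3\Big\}>0 .
\]
Global solutions were constructed in \cite{GK1,Chen1}. Chen \cite{Chen2} found the order of the lifespan in one dimension, and Phan \cite{Phan} found the critical curve in two dimensions.

The work closest to ours is that of Georgiev and Kita \cite{GK}. They proved that small solutions of \eqref{nakao} are global if $\ac<0$. For $\ac\ge0$, they proved blow-up when $u_0=v_0=0$ and $u_1,v_1$ are nonnegative, positive on $|x|\le1$ and supported in $|x|\le2$. This leaves two questions.
\begin{itemize}
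\item[(i)] What is the threshold if no sign condition is imposed?
\item[(ii)] At what time does a small solution blow up?
\end{itemize}
We answer them by proving counterparts of the theorems of John and Lindblad. Our answer to (ii) also covers the critical curve $\ac=0$.

\subsection{Main results}

By \cite[Proposition 1.4]{GK}, \eqref{nakao} has a unique maximal solution with components in $\bigcap_{j=0}^2C^j([0,T_\ep);H^{2-j})$. If $T_\ep<\infty$, then $\|u(t)\|_\infty+\|v(t)\|_\infty$ is unbounded as $t\uparrow T_\ep$.

Let $G_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$. The data enter our results through
\[
M=\int_{\R^3}(u_0+u_1)\dd x,\qquad
\B(x)=\int_\R\Big|\mathcal F\Big(\sigma,\frac{x}{|x|}\Big)\Big|^p\dd\sigma .
\]
Here $\mathcal F=(4\pi)^{-1}(\mathcal Rv_1-\partial_\sigma\mathcal Rv_0)$ is Friedlander's radiation field, and $\mathcal Rf(\sigma,\omega)$ is the integral of $f$ over the plane $x\cdot\omega=\sigma$. The two terms of $\mathcal F$ have opposite parity in $(\sigma,\omega)$, and $\mathcal R$ is injective. Hence $\B\equiv0$ only if $v_0=v_1=0$.

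Note that $A\ge p/2$ is equivalent to $q\le(3p+2)/p^2$.

\begin{theorem}\label{thm1}
Let $p,q>1$.
\begin{itemize}
\item[\rm(i)] If $A\ge p/2$, then $T_\ep<\infty$ for all nonzero data and all $\ep>0$.
\item[\rm(ii)] If $\ac\ge0$, then $T_\ep<\infty$ for all nonzero data with $M\ge0$ and all $\ep>0$.
\item[\rm(iii)] Let $p>3$ and $A<p/2$. Fix arbitrary data and $\phi\in C_c^\infty(\R^3)$ with $\int\phi=1$. For small $\ep$, there is $m=\ep M+O(\ep^p)$ such that the solution with data $(\ep u_0,\ep u_1-m\phi,\ep v_0,\ep v_1)$ is global.
\end{itemize}
\end{theorem}

For $p\le3$, the condition $A<p/2$ means $\ac<0$, and then small solutions are global by \cite[Corollary 1.5]{GK}. We therefore obtain the following.

\begin{corollary}
Problem \eqref{nakao} has a nontrivial global solution with data in $C_c^\infty(\R^3)$ if and only if $q>(3p+2)/p^2$.
\end{corollary}

In particular, a sign condition is needed for blow-up in the range $\ac\ge0$ exactly when $3<p<5$ and $(3p+2)/p^2<q\le(2p+5)/(3p)$.

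We turn to the lifespan. For $\ac>0$, set
\[
\delta_0=\max\Big\{0,\frac1N-\frac12\Big\},\qquad
\Gamma_D=A-\frac32+\frac{\delta_0}{q},\qquad
\Gamma_W=\frac Ap-\frac12+\delta_0,
\]
\[
T_*=\begin{cases}
\ep^{-1/\max\{\Gamma_D,\Gamma_W\}},&pq\ne3,\\
\ep^{-2p}|\log\ep|^{-p},&pq=3,\ p\le1+\sqrt2,\\
\big(\ep^6|\log\ep|^p\big)^{-1/(3p-6)},&pq=3,\ p>1+\sqrt2 .
\end{cases}
\]

\begin{theorem}\label{thm2}
Let $\ac>0$, $M>0$ and $(v_0,v_1)\ne(0,0)$. Then
\[
\lim_{\ep\to0}\frac{T_\ep}{T_*}=s_*\in(0,\infty).
\]
The number $s_*$ depends only on $p,q,M,\B$. It is the blow-up time of the limit problem \eqref{limP}, \eqref{limH} or \eqref{limI}, according as $pq>3$, $pq<3$ or $pq=3$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $\ac=0$.
\begin{itemize}
\item[\rm(i)] If $1<p<3$ and $(v_0,v_1)\ne(0,0)$, then, for every value of $M$,
\[
\lim_{\ep\to0}\ep^{pN}\log T_\ep=\int_0^\infty\Big(\frac1{4\pi}\big\|G_1*\big((\B+b)|\cdot|^{-p}\big)\big\|_q^q\Big)^{-p}\dd b .
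\]
\item[\rm(ii)] If $p=3$ and $M>0$, then, with $c_3=\frac12(4\pi)^{-3}(9/11)^{9/2}$,
\[
\lim_{\ep\to0}\,(\ep M)^{4/3}\log T_\ep=\Big(\frac7{3c_3}\Big)^{1/2}\int_1^\infty\frac{\dd y}{\sqrt{y^{14/3}-1}} .
\]
\item[\rm(iii)] If $3<p<5$ and $M>0$, then
\[
\lim_{\ep\to0}\,(\ep M)^N\log T_\ep=\frac1{N\,\|(-\Delta)^{-1}(G_1^q)\|_p^p}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The exponent $\Gamma_D$ comes from the mass of the free damped wave, and $\Gamma_W$ from the radiation of the free wave. The limit problem lives on $|x|\simeq\sqrt t$ if $pq>3$, on $|x|\simeq t$ if $pq<3$, and on all intermediate scales if $pq=3$. We have no closed formula for $s_*$ in Theorem \ref{thm2}. Except in Theorem \ref{thm3}(i), we do not determine the lifespan for $M\le0$.
\end{remark}

The parabolic weight and the transfer of lower bounds between the two components are taken from \cite{GK1,GK}. We pass to the limit problems by the half-relaxed limits of Barles and Perthame \cite{BP}. To match the two bounds on $T_\ep$, we must exclude a continuation of the limit solution past its blow-up time. This is the question of complete blow-up, studied for the heat equation in \cite{BC,BCMR}.

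Section 2 contains the linear estimates and the proof of Theorem \ref{thm1}(iii). Section 3 gives a priori bounds and the rest of Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Section 4. Implicit constants may depend on $p,q$ and the data, but not on $\ep$, except in Section \ref{sec:all}, where $\ep$ is fixed.

\section{Global existence}

Fix $R\ge1$ such that the data and $\phi$ are supported in $|x|\le R$. From now on we translate time so that the data are prescribed at $t=R+1$. This does not affect the theorems. Put
\[
\tau=t-|x|,\quad\rho=\rho(t,x)=\sqrt t+|x|,\quad\tau_R=2R+1,\quad
\kappa=\frac{3q-3}2,\quad\gamma=\frac{aq-3}2 .
\]
Solutions are supported in $\Omega=\{t\ge R+1,\ \tau\ge1\}$, where $\rho\simeq\sqrt\tau+|x|$. All sources are extended by zero outside $\Omega$, and all estimates in terms of $\tau$ are meant on $\Omega$. Let $u^0,v^0$ be the free solutions with data $(u_0,u_1)$ and $(v_0,v_1)$. Then
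\[
u=\ep u^0+U,\quad v=\ep v^0+V,\qquad U=L_D[|v|^p]\ge0,\quad V=L_W[|u|^q]\ge0 .
\]
The Duhamel operators are (see \cite{Nishihara,GK})
\begin{align}
L_W[F](t,x)&=\frac1{4\pi}\int_{\R^3}\frac{F(t-|x-y|,y)}{|x-y|}\dd y,\label{LW}\\
L_D[F](t,x)&=L_D'[F](t,x)+\iint\K(t-t',x-y)F(t',y)\dd y\dd t'.\notag
\end{align}
Here $L_D'$ is given by \eqref{LW} with the additional factor $e^{-|x-y|/2}$, and
\[
\K(t,x)=\frac{e^{-t/2}I_1(z/2)}{8\pi z}\mathbf 1_{|x|<t},\qquad z=\sqrt{t^2-|x|^2},
\]
where $I_j$ denotes the modified Bessel function. In the retarded time $\sigma=t'-|y|$,
\begin{equation}\label{LD}
L_D[F]=L_D'[F]+\int_1^\tau\J(\sigma)\dd\sigma,\qquad
\J(\sigma)=\int\K(t-\sigma-|y|,x-y)F(\sigma+|y|,y)\dd y .
\end{equation}

\subsection{Weighted estimates for the damped wave equation}

\begin{lemma}\label{kernel}
We have $t^{3/2}\K(t,\sqrt t\xi)\to G_1(\xi)$ locally uniformly as $t\to\infty$, and
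\begin{equation}\label{K}
(1+t)^{-3/2}e^{-|x|^2/2t}\lesssim\K(t,x)\lesssim(1+t)^{-3/2}e^{-|x|^2/8t}\qquad(|x|<t).
\end{equation}
If $(t,x),(t',y)\in\Omega$ and $\rho(t',y)\le\rho(t,x)/2$, then
\begin{equation}\label{Kdiff}
|\K(t-t',x-y)-\K(t,x)|\lesssim\rho(t',y)\,\rho(t,x)^{-4}.
\end{equation}
Moreover, on $\Omega$,
\begin{equation}\label{u0}
|u^0|\lesssim t^{-3/2}e^{-c|x|^2/t}\lesssim\rho^{-3},\qquad|u^0-M\K|\lesssim\rho^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
Recall that $I_1(z/2)/z\simeq(1+z)^{-3/2}e^{z/2}$ and $I_j(z/2)=(\pi z)^{-1/2}e^{z/2}(1+O(1/z))$. The first two assertions follow, because $t-z=|x|^2/(t+z)$ and $1+t\le(1+z)(1+t-z)$. With $Q=I_2(z/2)/I_1(z/2)$,
\[
\partial_t\K=\frac12\Big(\frac{tQ}z-1\Big)\K,\qquad\nabla\K=-\frac{xQ}{2z}\K .
\]
For $t\ge1$ and $|x|\le t/2$, this gives $|\partial_t\K|\lesssim\min\{\K,\rho^{-5}\}$ and $|\nabla\K|\lesssim\rho^{-4}$. For all $|x|<t$, it gives $|\partial_t\K|\lesssim(1+t)\K$, since $Q\lesssim z$.

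It suffices to prove \eqref{Kdiff} and \eqref{u0} for large $t$. If $\rho(t',y)\ge\sqrt t/4$, both terms in \eqref{Kdiff} are $O(\sqrt t\,\rho(t,x)^{-4})$. This follows from \eqref{K} and from $\rho(t-t',x-y)\ge\rho(t,x)/2$ for $t'<t$. If $\rho(t',y)<\sqrt t/4$ and $|x|\ge t/4$, both terms are $O(e^{-ct})$. In the remaining case we use the mean value theorem.

For $|x|\ge t/4$, the bounds on $\K$ and $\partial_t\K$ give $u^0=O(e^{-ct})$, since the other terms in the solution formula carry the factor $e^{-t/2}$. For $|x|\le t/4$,
\[
u^0(t)=\K(t-R-1)*(u_0+u_1)+\partial_t\K(t-R-1)*u_0,
\]
and \eqref{u0} follows from the estimates above.
\end{proof}

For $0<\sigma\le t$, let $k(t,\sigma)$ be $1$, $\log(2t/\sigma)$ or $\sigma^{(3-p)/2}$, according as $p<3$, $p=3$ or $p>3$. Put $E_\theta(x)=\theta^{-3/2}e^{-|x|/(16\sqrt\theta)}$.

\begin{lemma}\label{lemD}
For $\theta,\sigma>0$,
\begin{equation}\label{conv}
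\int E_\theta(x-y)(\sqrt\sigma+|y|)^{-p}\dd y\lesssim k(\theta+\sigma,\sigma)\,(\sqrt{\theta+\sigma}+|x|)^{-a}.
\end{equation}
The kernel in \eqref{LD} is $O(E_{1+\tau-\sigma}(x-y))$. If $|F|\le f(\tau)\rho^{-p}$ in the backward cone of $(t,x)$, then
\[
|\J(\sigma)|\lesssim\rho^{-a}k(\tau,\sigma)f(\sigma),\qquad
|L_D'[F]|\lesssim\rho^{-p}\sup_{1\le\sigma\le\tau}e^{-(\tau-\sigma)/8}f(\sigma).
\]
\end{lemma}

\begin{proof}
Let $\varrho=\sqrt{\theta+\sigma}+|x|$. The set where $\sqrt\sigma+|y|\ge\varrho/2$ contributes $O(\varrho^{-p})$ to \eqref{conv}. On its complement, $\sqrt\theta+|x-y|\ge\varrho/2$, and so $E_\theta(x-y)\lesssim\sqrt\theta\,\varrho^{-4}$. The integral of $(\sqrt\sigma+|y|)^{-p}$ over $|y|\le\varrho$ is bounded by a multiple of $\varrho^{3-p}$, $\log(2\varrho/\sqrt\sigma)$ or $\sigma^{(3-p)/2}$ in the three cases. For $p=3$, the factor $\sqrt\theta/\varrho$ absorbs $\log(\varrho/\sqrt{\theta+\sigma})$. This proves \eqref{conv}.

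Next let $\theta=\tau-\sigma$ and $h=t-\sigma-|y|=\theta+|x|-|y|$. If $|x-y|\le h$, then $0\le\theta\le2h$ and $h\le\theta+|x-y|$. Hence $|x-y|^2/h\ge|x-y|/(2\sqrt{1+\theta})$ whenever $|x-y|\ge\sqrt{1+\theta}$. Now \eqref{K} gives the bound on the kernel, and \eqref{conv} gives the bound on $\J$. For $L_D'$ we have $h=|x-y|$. We then use $e^{-h/4}\le e^{-\theta/8}$ and $\rho(t,x)\lesssim(1+h)\rho(t-h,y)$.
\end{proof}

The decay improves when the mass of the source is subtracted.

\begin{lemma}\label{mass}
Let $3<b<\min\{p,4\}$ and $\beta>\max\{0,1+(b-p)/2\}$. If $|F|\le\tau^{-\beta}\rho^{-p}$, then
\[
\iint\rho^{b-3}|F|\lesssim1,\qquad\Big|L_D[F]-\K\iint F\Big|\lesssim\rho^{-b}.
\]
\end{lemma}

\begin{proof}
The first integral is bounded by $C\int_1^\infty\sigma^{(b-p)/2-\beta}\dd\sigma$. Fix $(t,x)$ and write $\rho=\rho(t,x)$. By Lemma \ref{lemD}, $|L_D'[F]|\lesssim\rho^{-p}$. On the set where $\rho(t',y)\le\rho/2$, the right-hand side of \eqref{Kdiff} is at most $\rho(t',y)^{b-3}\rho^{-b}$, which suffices.

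On the complement we estimate the two terms separately. There $|F|\lesssim\rho^{-b}\sigma^{(b-p)/2-\beta}$ and $\|E_\theta\|_1\lesssim1$, so the contribution to $\int\J\dd\sigma$ is $O(\rho^{-b})$. The integral of $|F|$ over this set is $O(\rho^{3-b})$, and $\K\lesssim\rho^{-3}$.
\end{proof}

\subsection{Weighted estimates for the wave equation}

The free wave satisfies (see \cite[Section 6.2]{Hormander})
\begin{equation}\label{v0}
|v^0|\lesssim\rho^{-1}\mathbf 1_{\tau\le\tau_R},\qquad
|x|v^0-\mathcal F(R+1-\tau,x/|x|)\to0\ \text{ uniformly as }|x|\to\infty .
\end{equation}
In particular, $v=V$ for $\tau>\tau_R$. The case $b>3$ of the next lemma is contained in \cite[Proposition 2.5]{GK}.

\begin{lemma}\label{lemW}
Let $F^*(\lambda)=\sup\{|F(t',y)|:|y|=\lambda,\ |t'-\tau|\le\lambda,\ t'\le t\}$. Then
\begin{equation}\label{West}
\rho\,|L_W[F](t,x)|\lesssim\int_0^t(\sqrt\tau+\lambda)^2F^*(\lambda)\dd\lambda .
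\end{equation}
The points of $\Omega$ in this supremum satisfy $\rho(t',y)\gtrsim\sqrt\tau+\lambda$. Hence $\rho L_W[\rho^{-b}\mathbf 1_\Omega]$ is bounded by a multiple of $\tau^{(3-b)/2}$, $\log t$ or $t^{3-b}$, according as $b>3$, $b=3$ or $0<b<3$.
\end{lemma}

\begin{proof}
The time $t-|x-y|$ in \eqref{LW} differs from $\tau$ by at most $|y|$. By Newton's theorem, the mean of $|x-y|^{-1}$ over $|y|=\lambda$ is $1/\max\{|x|,\lambda\}$. Now \eqref{West} follows from
\begin{equation}\label{newton}
\frac{\lambda^2}{\max\{|x|,\lambda\}}\le\frac{2(\sqrt\tau+\lambda)^2}{\sqrt\tau+|x|}.
\end{equation}
Finally, $\tau\le t'+\lambda\le2t'$ on $\Omega$.
\end{proof}

\subsection{Global solutions with vanishing final mass}

\begin{proof}[Proof of Theorem \ref{thm1}(iii)]
Since $A<(p+1)/(p-1)<2$, we can choose $b$ with $\max\{3,2A\}<b<\min\{p,4\}$. For $u$ supported in $\Omega$ with $\|u\|:=\sup\rho^b|u|<\infty$, set
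\[
v=\ep v^0+L_W[|u|^q],\qquad m=\ep M+\iint|v|^p,\qquad
\mathcal Su=\ep u^0-m\phi^0+L_D[|v|^p],
\]
where $\phi^0$ is the free damped wave with data $(0,\phi)$. By \eqref{v0} and Lemma \ref{lemW}, $\rho\tau^{(bq-3)/2}|v|\lesssim\ep+\|u\|^q$. Since $b>2A$, Lemma \ref{mass} applies with $\beta=p(bq-3)/2$. We write
\[
\mathcal Su=\ep(u^0-M\K)-m(\phi^0-\K)+\Big(L_D[|v|^p]-\K\iint|v|^p\Big)
\]
and use \eqref{u0} to obtain $\|\mathcal Su\|\lesssim\ep+(\ep+\|u\|^q)^p$. Thus $\mathcal S$ preserves a ball $\|u\|\le C\ep$ for small $\ep$. The same estimates for differences show that its Lipschitz constant there is $O(\ep^{p+q-2})$.

The fixed point gives a bounded global solution of the integral equations with the required data, and $m=\ep M+O(\ep^p)$. By Gronwall's inequality, it coincides with the maximal solution. The latter is therefore bounded and global.
\end{proof}

\section{Finite-time blow-up}

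\subsection{Upper bounds from test functions}

The following variant of \cite[Lemma 3.1]{GK} and \cite{Wakasugi} allows any spatial scale between $\sqrt T$ and $T$. The cut-off vanishes at the initial time, so the signs of the data play no role.

\begin{lemma}\label{test}
Let $0<\delta<1/4$, $2(R+1)/\delta\le T<T_\ep$ and $\sqrt T\le r\le T$. Put $Q=[\delta T,(1-\delta)T]\times\{|x|\le r\}$. With constants depending only on $p,q,\delta$,
\begin{equation}\label{apriori}
\frac1{|Q|}\int_Q|u|^q\lesssim(Tr^{2p})^{-q/N},\qquad
\frac1{|Q|}\int_Q|v|^p\lesssim(T^qr^2)^{-p/N}.
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth function $0\le\chi\le1$, compactly supported in $(\delta/2,1)\times\R^3$ and equal to $1$ on $[\delta,1-\delta]\times\{|x|\le1\}$. Let $\Psi=\chi(t/T,x/r)^n$, where $1-2/n\ge\max\{1/p,1/q\}$. Then
\[
|(\partial_t^2-\Delta-\partial_t)\Psi|\lesssim T^{-1}\Psi^{1/q},\qquad
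|(\partial_t^2-\Delta)\Psi|\lesssim r^{-2}\Psi^{1/p}.
\]
Set $X=|Q|^{-1}\iint|v|^p\Psi$ and $Y=|Q|^{-1}\iint|u|^q\Psi$. Integration by parts and H\"older's inequality give $X\lesssim T^{-1}Y^{1/q}$ and $Y\lesssim r^{-2}X^{1/p}$. These imply \eqref{apriori}.
\end{proof}

\subsection{Iteration of pointwise lower bounds}

We bound $U$ from below by \eqref{LD} and \eqref{K}, and $V$ by
\begin{equation}\label{Vlow}
V(t,x)\ge\frac1{8\pi|x|}\int_{|y|\le|x|}|u(t-|x-y|,y)|^q\dd y .
\end{equation}
Iteration of these bounds improves Lemma \ref{test} when $\ac=0$ or $pq=3$. We shall use the identity
\begin{equation}\label{ident}
1-p\gamma+\frac{a-p}2=N\ac .
\end{equation}
Set $\nu=2$ if $p=3$, and $\nu=1$ otherwise.

\begin{lemma}\label{critical}
Let $\ac=0$, $0<z\le1$ and $T'<T''<T_\ep$, where $T'$ is large in terms of $R$. Suppose that $u\ge\max\{U/2,\,zt^{-a/2}\}$ for $T'\le t\le T''$ and $|x|\le\sqrt t$. Then $\log(T''/T')\lesssim z^{-N/\nu}$.
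\end{lemma}

\begin{proof}
Let $t_n=8^nT'$, and consider only $n\ge0$ with $4t_n\le T''$. Let $z_n\ge z$ be the infimum of $t^{a/2}u$ over $t_n\le t\le4t_n$, $|x|\le\sqrt t$. Lemma \ref{test} with $T=4t_n$ and $r=\sqrt T$ gives $z_n\le C$. By \eqref{Vlow},
\[
v(\sigma+|y|,y)\gtrsim z_j^qt_j^{-\gamma}|y|^{-1}\qquad(2t_j\le\sigma\le3t_j,\ |y|\ge\sqrt{t_j}).
\]
Let $(t,x)$ lie in the region defining $z_n$. For such $\sigma$ with $j<n$, and for $|y|\le2\sqrt{t_n}$, the kernel in \eqref{LD} is $\gtrsim t_n^{-3/2}$. Using \eqref{ident}, we obtain
\[
z_n\gtrsim t_n^{(a-3)/2}\sum_{j<n}z_j^{pq}t_j^{1-p\gamma}\int_{\sqrt{t_j}}^{2\sqrt{t_n}}\lambda^{2-p}\dd\lambda
\gtrsim\sum_{j<n}(n-j)^{\nu-1}z_j^{pq}.
\]
Thus, if $z_j\ge Z$ for all $j\ge j_0$, then $z_n\ge2Z$ for all $n\ge j_0+1+CZ^{-N/\nu}$. Apply this with $Z=z,2z,4z,\dots$. The bound $z_n\le C$ would fail after $O(z^{-N/\nu}+1+|\log z|)=O(z^{-N/\nu})$ indices.
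\end{proof}

The next proof uses the slicing method of \cite{AKT} in the two variables $t$ and $\log|x|$.

\begin{lemma}\label{slicing}
Let $pq=3$, $\ep\le1$, $0<\theta_1<\theta_2<1$ and $0<\ell_1<\ell_2<1/2$. For $T<T_\ep$, let $g$ be the infimum of $|x|V$ over
\[
\theta_1T\le t\le\theta_2T,\qquad T^{1/2+\ell_1}\le|x|\le T^{1/2+\ell_2}.
\]
There is $C$, independent of $\ep$ and $T$, such that $g^2T^q\log T\le C$ if $T\ge C$.
\end{lemma}

\begin{proof}
We may assume $g^2T^q\log T\ge1$. Put $e_n=(1-2^{-n})/2$ and
\[
t_n=(\theta_1+e_n(\theta_2-\theta_1))T,\qquad r_n=T^{1/2+\ell_1+e_n(\ell_2-\ell_1)}.
\]
Let $g_n\ge g$ be the infimum of $|x|V$ over the part of the region where $t\ge t_n$ and $|x|\ge r_n$. Assume that $2^n\le\sqrt{\log T}$ and that $T$ is large.

Let $(t_n+t_{n+1})/2\le t\le\theta_2T$ and $2r_n\le|x|\le r_{n+1}$. By \eqref{K},
\[
U(t,x)\ge\int_2^{(t_{n+1}-t_n)/2}\!\int_{|y|\le\sqrt h}\K(h,y)V(t-h,x-y)^p\dd y\dd h\gtrsim2^{-n}Tg_n^p|x|^{-p}.
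\]
The same bound holds for $u$, since $|u^0|\lesssim\exp(-cT^{2\ell_1})$ here. As $T^{1/2+\ell_2}=o(t_{n+1}-t_n)$, we can insert it into \eqref{Vlow}. This gives
\[
g_{n+1}\gtrsim(2^{-n}Tg_n^p)^q\log\frac{r_{n+1}}{2r_n}\gtrsim2^{-n(q+1)}g_n^3\,T^q\log T .
\]
Thus $z_n=g_n(T^q\log T)^{1/2}$ satisfies $\log z_{n+1}\ge3\log z_n-C(n+1)$. If $z_0$ exceeds a suitable constant, then $\log z_n\ge3^n$. For the largest admissible $n$, this gives $\log z_n\ge\frac12\sqrt{\log T}$. But Lemma \ref{test} with $r=T^{1/2+\ell_2}$ gives $z_n\lesssim\sqrt{\log T}$, which is a contradiction for large $T$.
\end{proof}

\subsection{Blow-up for sign-changing data}\label{sec:all}

The following lemma replaces the positivity of the data. The idea goes back to \cite{John}.

\begin{lemma}\label{seed}
If the solution is global and the data are nonzero, there are $c,C>0$ such that
\[
\int_1^C|v(\sigma+|y|,y)|^p\dd\sigma\ge c|y|^{-p}\qquad(|y|\ge C).
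\]
\end{lemma}

\begin{proof}
Suppose that $u=0$ on $\{\tau>\tau_R\}$. The first equation gives $v=0$ there, so $V(t,0)=0$ for $t>\tau_R$. By \eqref{LW}, $u(t',y)=0$ whenever $t'+|y|>\tau_R$. Hence $u$ and $v$ vanish for $t>\tau_R$. The energy inequality, used backward in time, shows that the data vanish.

Consequently, there are $(t_1,y_1)$ and $\delta>0$ such that $t_1-|y_1|-\delta>\tau_R$ and $|u|\ge c$ for $|t-t_1|\le2\delta$, $|x-y_1|\le\delta$. By \eqref{Vlow}, $V(\sigma+|y|,y)\gtrsim|y|^{-1}$ if $|y|$ is large and $\big|\sigma+|y|-|y-y_1|-t_1\big|\le\delta$. These $\sigma$ form an interval of length $2\delta$ in $(\tau_R,t_1+|y_1|+\delta]$, where $v=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
Suppose that the solution is global. Put $t_n=8^n$, $r_n=H\sqrt{t_n\log t_n}$ and
\[
Q_n=[t_n,4t_n]\times\{r_n\le|x|\le2r_n\},\qquad b_n=\inf_{Q_n}|x|^pu,\qquad w_n=t_nr_n^{p(3-pq)} .
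\]
By \eqref{u0}, we can fix $H$ so large that $\sup_{Q_n}|x|^p|u^0|\to0$. All indices below are at least a large $n_0$.

For $(t,x)\in Q_n$, $\sigma\le3t_{n-1}$ and $|y-x|\le\sqrt{t_n}$, the kernel in \eqref{LD} is $\gtrsim t_n^{-3/2}$. These $y$ satisfy $|y|\ge2r_{n-1}$. Lemma \ref{seed} gives $|x|^pU\gtrsim1$, and hence $u\ge U/2$, on $Q_n$. By \eqref{Vlow},
\[
v(\sigma+|y|,y)\gtrsim b_j^qr_j^{3-pq}|y|^{-1}\qquad(2t_j\le\sigma\le3t_j,\ |y|\ge2r_j).
\]
It follows that
\[
b_n\ge S_n:=c+c\sum_{n_0\le j<n}w_jb_j^{pq}.
\]
Lemma \ref{test} with $T=4t_n$ and $r=2r_n$ gives $w_nS_n^N\le w_nb_n^N\lesssim1$. Since $S_{n+1}\ge S_n(1+cw_nS_n^N)$, we obtain
\[
S_n^{-N}-S_{n+1}^{-N}\gtrsim w_n,
\]
and therefore $\sum w_n<\infty$. However, $A\ge p/2$ means $p(3-pq)\ge-2$. Thus $w_n\ge t_nr_n^{-2}\gtrsim1/n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
By (i), we may assume $p>3$, so that $A\ge3/2$. Suppose that the solution is global. Since $v\not\equiv0$, \eqref{K} gives $U\gtrsim t^{-3/2}$ for large $t$ and $|x|\le\sqrt t$. By \eqref{u0} and $M\ge0$, we have $u^0\ge-Ct^{-2}$. Thus $u\ge U/2\gtrsim t^{-3/2}$ in this region. This contradicts Lemma \ref{test} if $A>3/2$, and Lemma \ref{critical} if $A=3/2$.
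\end{proof}

\section{Asymptotics of the lifespan}

In this section the hypotheses of Theorem \ref{thm2} or \ref{thm3} hold. There are four cases:
\[
\text{(P)}\ \ \ac>0,\ pq>3;\qquad\text{(H)}\ \ pq<3;\qquad\text{(I)}\ \ pq=3;\qquad\text{(C)}\ \ \ac=0 .
\]
In (P) and (C) we have $aq>3$. In (H) and (I) we have $a=p<3$ and $\ac>0$.

\subsection{The limit problems}

We define a time scale $t=\ft(s)$, a factor $\Lambda$ and an amplitude $\mu$ by the following table.
\[
\begin{array}{c|cccc}
&\text{(P)}&\text{(H)}&\text{(I)}&\text{(C)}\\\hline
\ft(s)&sT_*&sT_*&sT_*&e^{sL},\quad L=\mu^{-N/\nu}\\
\Lambda(\tau)&\tau^{-\gamma}&T_*^{3-pq}&\log T_*&\tau^{-\gamma}\\
\mu&T_*^{-\ac}&(T_*\Lambda^p)^{-1/N}&(T_*\Lambda^p)^{-1/N}&\ep^p\ (p<3),\quad\ep\ (p\ge3)
\end{array}
\]
Write $T_\ep=\ft(s_\ep)$. Both theorems assert that $s_\ep$ converges. For $\ac>0$, set
\begin{equation}\label{weights}
c_W=\lim_{\ep\to0}\frac{\ep^p}\mu,\qquad
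c_D^q=\lim_{\ep\to0}\frac{\ep^qT_*^{-\kappa}}{\mu^q\Lambda(T_*)},\qquad
c_G=\frac{\|c_DMG_1\|_q^q}{4\pi}.
\end{equation}
If $p\ge3$, then $\mu=\ep$, $c_W=0$ and $c_D=1$.

If $p<3$, the two quotients equal $(\ep T_*^{\Gamma_W})^p$ and $(\ep T_*^{\Gamma_D})^q$. In (I) they carry the additional factors $\Lambda^{p/2}$ and $\Lambda^{1/2}$. Hence $c_W$ and $c_D$ are finite and not both zero. In (I) exactly one of them is positive, namely $c_D$ if $p>1+\sqrt2$ and $c_W$ otherwise. For $p<3$ we also have $T_*(\mu^q\Lambda(T_*))^p=\mu$, so that
\begin{equation}\label{heatseed}
\ep^{pq}T_*^{1-p\kappa}/\mu\to c_D^{pq}.
\end{equation}
Since $\mu\gtrsim\ep^p$, it follows that $p\kappa<1$ whenever $p<3$ and $c_D>0$.

We now list the rescaled functions and the equations for their limits.

\medskip\noindent\underline{Case (P)}:
Let $t=sT_*$, $x=T_*^{1/2}\xi$, $u_\ep=T_*^Au$ and $v_\ep=T_*^{Aq-1}V$. The limit problem is
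\begin{equation}\label{limP}
\su(s)=c_DMG_s+c_WG_s*(\B|\cdot|^{-p})+\int_0^sG_{s-s'}*\sv(s')^p\dd s',\qquad\sv=(-\Delta)^{-1}\su^q .
\end{equation}
The term with $c_W$ is absent for $p\ge3$.

\medskip\noindent\underline{Case (H)}:
Let $t=sT_*$, $x=T_*\xi$, $u_\ep=\mu^{-1}|x|^pu$ and $v_\ep=(\mu^q\Lambda)^{-1}|x|V$. The limit problem is posed on $0<|\xi|<s$, with $\su=0$ for $|\xi|\ge s$:
\begin{equation}\label{limH}
\begin{aligned}
\su(s,\xi)&=c_W\B(\xi)+\int_{|\xi|}^s\sv(s',\xi)^p\dd s',\\
\sv(s,\xi)&=c_G(s-|\xi|)^{-\kappa}+\frac{|\xi|}{4\pi}\int\frac{\su(s-|\xi-\eta|,\eta)^q}{|\xi-\eta|\,|\eta|^{pq}}\dd\eta .
\end{aligned}
\end{equation}

\noindent\underline{Case (I)}:
Let $t=sT_*$ and $x=T_*^{1/2+\ell}\omega$, where $0<\ell<1/2$ and $\omega\in\mathbb S^2$. Define $u_\ep,v_\ep$ as in (H). The limit problem is
\begin{equation}\label{limI}
\su=c_W\B(\omega)+\int_0^s\sv(s',\ell,\omega)^p\dd s',\qquad
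\sv=c_Gs^{-\kappa}+\frac1{4\pi}\int_0^\ell\!\int_{\mathbb S^2}\su(s,\ell',\omega')^q\dd\omega'\dd\ell' .
\end{equation}

\noindent\underline{Case (C)}:
Let $t=e^{sL}$, $x=\sqrt t\,\xi$, $u_\ep=\mu^{-1}t^{a/2}u$ and $v_\ep=\mu^{-q}t^{\gamma+1/2}V$. We also need the far field $g_\ep=\mu^{-q}\tau^\gamma|x|V$. Its limits at $s$ are taken as $L^{-1}\log\tau\to s$ and $|x|/\sqrt\tau\to\infty$. Put $\Phi_b=G_1*((\B+b)|\cdot|^{-p})$ if $p<3$, and $\Phi_b=(M+b)G_1$ if $p\ge3$. The limit problem is
\begin{equation}\label{limC}
\begin{gathered}
\su(s)=\Phi_{b(s)},\qquad\sv=(-\Delta)^{-1}\su^q,\qquad\sg(s)=\frac1{4\pi}\|\su(s)\|_q^q,\\
b(s)=\begin{cases}
\int_0^s\sg(s')^p\dd s',&p<3,\\
2\pi\int_0^s(s-s')\sg(s')^3\dd s',&p=3,\\
\int_0^s\|\sv(s')\|_p^p\dd s',&p>3.
\end{cases}
\end{gathered}
\end{equation}

Each problem has the form $\su=\mathcal T\su$, where $\mathcal T$ is an order-preserving map on functions with values in $[0,\infty]$. From now on, $\su$ denotes the minimal solution, that is, the increasing limit of $\mathcal T^n0$.

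Write $\varrho=\sqrt s+|\xi|$ and $\langle\xi\rangle=1+|\xi|$. We call $w\ge0$ \emph{regular} on $(0,s_1]$ if, for $s\le s_1$,
\[
w\le c_DMG_s+C\varrho^{-a}\ \text{ in (P)},\qquad w\le C\ \text{ in (H), (I)},\qquad w\le C\langle\xi\rangle^{-a}\ \text{ in (C)}.
\]
The \emph{blow-up time} $s_*$ is the supremum of those $s_1$ for which $\su$ is regular on $(0,s_1]$.

In (C), $b$ solves an equation $b^{(\nu)}=\Theta(b)$ with zero initial values. The function $\Theta$ is positive, increasing and locally Lipschitz, and $\Theta(b)\simeq(1+b)^{pq}$. For $p<3$, $p=3$ and $p>3$, it equals, respectively,
\[
\Big(\frac{\|\Phi_b\|_q^q}{4\pi}\Big)^p,\qquad c_3(M+b)^{11/3},\qquad\|(-\Delta)^{-1}(G_1^q)\|_p^p\,(M+b)^{pq}.
\]
For $p=3$ we used $q=11/9$ and $\|G_1\|_q^q=(4\pi)^{-1/3}q^{-3/2}$. Integration of the equation shows that $s_*$ is the limit of $L^{-1}\log T_\ep$ asserted in Theorem \ref{thm3}. Also, $\su=\infty$ for $s\ge s_*$.

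\begin{lemma}\label{compare}
We have $s_*>0$. If $w$ is regular and $w\le\mathcal Tw$ on $(0,s_1]$, then $w\le\su$ there.
\end{lemma}

\begin{proof}
In (C), this is the comparison principle for the integrated form of $b^{(\nu)}=\Theta(b)$.

In (P), let $e=(3-a)/2$ if $c_D>0$, and $e=0$ otherwise. Put $\gamma_1=\gamma+qe$. A regular $w$ satisfies $w\le Ks^{-e}\varrho^{-a}$ for some $K$. By \eqref{newton}, $(-\Delta)^{-1}w^q\lesssim K^qs^{-\gamma_1}\varrho^{-1}$. By \eqref{conv}, the time integral in \eqref{limP} is then at most
\[
CK^{pq}\varrho^{-a}\int_0^sk(s,s')\,(s')^{-p\gamma_1}\dd s',
\]
and the term with $c_W$ is $O(\varrho^{-a})$. By \eqref{ident} and the remark after \eqref{heatseed}, the integrand lies in $L^r(0,s)$ for some $r>1$, and its norm tends to zero with $s$. Hence the iterates are uniformly regular for small $s$, and $s_*>0$.

Let $d(s)<\infty$ be the supremum of $\varrho^a(w-\su)_+$ up to time $s$. We repeat the estimate, using $(X^m-Y^m)_+\le mX^{m-1}(X-Y)_+$ for $m=q$ and $m=p$. H\"older's inequality gives $d(s)^{r'}\lesssim\int_0^sd^{r'}$, where $r'=r/(r-1)$. Thus $d=0$.

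In (H) and (I), the integral defining $\sv$ maps bounded functions to bounded functions on bounded time intervals. In (H) this follows from Newton's theorem and $pq<3$. Moreover, $c_G^ps^{-p\kappa}$ is locally in $L^r$ for some $r>1$. The same argument therefore applies in the supremum norm.
\end{proof}

\subsection{Passage to the limit}

Fix $\bar s<\infty$ and consider times $t\le\ft(\bar s)$. Constants may depend on $\bar s$. Part of the analysis is carried out under the hypothesis
\begin{equation}\label{boot}
\|U\|_T:=\sup_{t\le T,\ x\in\R^3}\rho^aU\le K\mu .
\end{equation}
By \eqref{u0} and Lemma \ref{lemW}, it implies
\begin{equation}\label{Vup}
\rho V\le C_Kh(\tau)\quad(t\le T),\qquad h(\tau):=\ep^q\tau^{-\kappa}+\mu^q\Lambda(\tau).
\end{equation}
We need three properties of $h$. First, $h(1)^p=o(\mu)$. Second, $h(\tau)\lesssim\mu^q\Lambda(\tau)$ if $\tau=\ft(s)$ with $s$ bounded away from zero. This follows from \eqref{weights}, or from $\kappa>\gamma$ in (C) with $p<3$; for $p\ge3$ the two terms of $h$ coincide. Third, under the substitution $\sigma=\ft(s)\ge1$,
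\begin{equation}\label{major}
\mu^{-1}k(\ft(\bar s),\sigma)h(\sigma)^p\dd\sigma\le(\psi+\psi_\ep)(s)\dd s,\qquad\psi\in L^1(0,\bar s),\quad\|\psi_\ep\|_1\to0 .
\end{equation}
Indeed, by \eqref{ident}, the term $\mu^q\Lambda$ contributes at most $Cs^{N\ac-1}\log(2\bar s/s)$ in (P), and at most $C$ otherwise. For $p<3$, the other term contributes $Cs^{-p\kappa}$ if $p\kappa<1$, by \eqref{heatseed}. If $p\kappa\ge1$, its total contribution is $O(\ep^{pq-p}|\log\ep|)$. In (C) with $p<3$ we have $p\kappa>p\gamma=1$.

The next lemma does not require \eqref{boot}.

\begin{lemma}\label{strip}
If $p<3$, then $\rho V=o(\ep)$ uniformly for $\tau\le\tau_R$, $t\le\ft(\bar s)$ and $t<T_\ep$.
\end{lemma}

\begin{proof}
This region contains the backward cone of each of its points. Let $\beta$ be the supremum of $\rho^pU$ over its part up to time $T$. Lemmas \ref{lemW} and \ref{lemD} give $\rho V\lesssim\ep^q+\beta^q\Lambda(1)$ there, and $\beta\lesssim\ep^p+\beta^{pq}\Lambda(1)^p$. We have $\ep^N\Lambda(1)\to0$; in (H) and (I) this holds because $\ep^N\Lambda\lesssim\mu^{N/p}\Lambda=T_*^{-1/p}$. Continuity in $T$ gives $\beta\lesssim\ep^p$. Hence $\rho V\lesssim\ep^q+\ep^{1+N}\Lambda(1)=o(\ep)$.
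\end{proof}

Consider a sequence $\ep\to0$ and times $T=\ft(s_1+o(1))<T_\ep$, where $0<s_1<\bar s$. At a point of the limit domain with $0<s\le s_1$, let $\underline u$ and $\overline u$ be the smallest and largest limit values of $u_\ep$. These are taken along points with $t\le T$ whose rescaled coordinates converge to the given point. Define $\underline v,\overline v,\underline g,\overline g$ in the same way. All these functions are semicontinuous.

\begin{proposition}\label{limit}
We have $\underline u\ge\su$ and $\underline v\ge\sv$ on $(0,s_1]$. If \eqref{boot} holds along the sequence for some $K$, then also $\overline u\le\su$.
\end{proposition}

\begin{proof}
We show that the lower limits satisfy the limit equations with $\ge$. Under \eqref{boot}, we show that the upper limits satisfy them with $\le$. In the latter case $\overline u$ is regular, so the proposition follows from minimality and Lemma \ref{compare}.

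We write each integral so that, for almost every value of the integration variable, the kernel and the rescaled argument of the unknown converge. Fatou's lemma then gives $\ge$, and nonnegative remainders may be dropped. Under \eqref{boot} we supply majorants and bound the remainders, and the reverse Fatou lemma gives $\le$. We express both conclusions by saying that a term \emph{yields} its limit. Let $(t,x)$ run through a sequence as above, and write $\tau=\ft(\hat s+o(1))$. Then $\hat s=s-|\xi|$ in (H), and $\hat s=s$ otherwise.

\medskip\noindent\emph{Step 1: the equation for $u$.}
By Lemma \ref{kernel}, $\ep u^0$ yields $c_DMG_s$ in (P), $MG_1$ in (C) with $p\ge3$, and zero in all other cases. We use \eqref{LD} with $F=|v|^p$. Under \eqref{boot}, Lemma \ref{lemD} applies with $f=C\ep^p\mathbf 1_{\sigma\le\tau_R}+C_Kh^p$. Hence $L_D'[F]=o(\mu\rho^{-a})$. If $\theta=\tau-\sigma\to\infty$ and $y=x+\sqrt\theta\zeta$, Lemmas \ref{kernel} and \ref{lemD} give
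\begin{equation}\label{Klim}
\theta^{3/2}\K(t-\sigma-|y|,x-y)\to G_1(\zeta)
\end{equation}
locally uniformly in $\zeta$, with the majorant $Ce^{-c|\zeta|}$. In (H) and (I) we have $|x|\ge T_*^c\sqrt\theta$. Hence $y=x+o(|x|)$ for fixed $\zeta$, and the set $|y|\le|x|/2$ makes an exponentially small contribution.

Consider first $\sigma\le\tau_R$. For $p\ge3$, this range contributes $O(\ep^pk(\tau,1)\rho^{-3})=o(\mu\rho^{-3})$ under \eqref{boot}. For $p<3$, \eqref{v0} and Lemma \ref{strip} show that $|y|\,|v|/\ep$ is bounded and equals $|\mathcal F(R+1-\sigma,y/|y|)|+o(1)$ as $|y|\to\infty$. By \eqref{Klim}, this range yields the term containing $\B$ in each limit problem.

For $\sigma>\tau_R$ we have $v=V$, and we substitute $\sigma=\ft(s')$. Under \eqref{boot}, Lemma \ref{lemD} and \eqref{major} dominate the normalized integrand by $C_K(\psi+\psi_\ep)$. It therefore suffices to treat a fixed $s'\in(0,\hat s)$. For this $s'$, \eqref{Vup} gives
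\[
V(\sigma+|y|,y)\le C_{K,s'}\,\mu^q\Lambda(\sigma)(\sqrt\sigma+|y|)^{-1}.
\]
Together with \eqref{Klim}, this dominates the following integrals in $y$.

In (P), the substitution $y=T_*^{1/2}\eta$ yields $G_{s-s'}*\sv(s')^p$. In (H) and (I), the rescaled coordinates of $(\sigma+|y|,y)$ tend to $(s'+|\xi|,\xi)$ and $(s',\ell,\omega)$, respectively. Since $\int G_1=1$ and $T_*(\mu^q\Lambda)^p=\mu$, the integral yields $\sv^p$ at this point.

In (C) we have $\theta/t\to1$. Put $\widetilde\K=t^{3/2}\K(t-\sigma-|y|,x-y)$. By \eqref{ident} and $\mu^NL^\nu=1$, the normalized integrand $\mu^{-1}t^{a/2}L\sigma\J(\sigma)$ equals
\[
\begin{cases}
\int\widetilde\K\,g_\ep^p\,|\eta|^{-p}\dd\eta,\quad y=\sqrt t\,\eta,&p<3,\\[1mm]
\iint\widetilde\K\,g_\ep^3\dd\omega\dd r,\quad y=e^{rL}\omega,&p=3,\\[1mm]
\int\widetilde\K\,(\mu^{-q}\sigma^{\gamma+1/2}V)^p\dd\eta,\quad y=\sqrt\sigma\,\eta,&p>3 .
\end{cases}
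\]
For $p=3$, the sets $|y|\le\sqrt\sigma$ and $|y|\ge\sqrt t$ contribute $O(1/L)$ under \eqref{boot}, which leaves $s'/2<r<s/2$. The kernel $\widetilde\K$ tends to $G_1(\xi-\eta)$ in the first line, and to $G_1(\xi)$ in the other two. In the first two lines, $|y|/\sqrt\sigma\to\infty$. The three lines thus yield
\[
\sg(s')^p\,G_1*|\cdot|^{-p},\qquad2\pi(s-s')\sg(s')^3G_1,\qquad\|\sv(s')\|_p^p\,G_1 .
\]
This proves the inequalities for $u$. In particular $\underline u\ge0$, so the limit values of $|u_\ep|$ lie between $\underline u$ and $\overline u$.

\medskip\noindent\emph{Step 2: the equation for $v$ in} (P) \emph{and} (C).
Substitute $y=\sqrt\tau\eta$ in \eqref{LW}. For fixed $\eta$, the source time is $\tau(1+o(1))$. Under \eqref{boot}, Lemma \ref{lemW} and the second property of $h$ give $|u|^q\le C_{K,s}\,\mu^q(\sqrt\tau+|y|)^{-aq}$ on the backward cone. Consider the functions
\[
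\eta\mapsto\langle\xi\rangle|\xi-\eta|^{-1}\langle\eta\rangle^{-aq},\qquad\xi\in\R^3 .
\]
They are uniformly bounded in $L^2(|\eta|\le H)$ for each $H$. By \eqref{newton}, their integrals over $|\eta|\ge H$ are $O(H^{3-aq})$. This uniform integrability replaces a fixed majorant. Thus $V$ yields $(-\Delta)^{-1}\su^q$ if $x/\sqrt\tau$ converges. In (C), $g_\ep$ yields $(4\pi)^{-1}\|\su\|_q^q$ if $|x|/\sqrt\tau\to\infty$.

\medskip\noindent\emph{Step 3: the equation for $v$ in} (H) \emph{and} (I).
Split \eqref{LW} at $|y|=T_*^{1/2+\delta}$, with $\delta>0$ small. In the inner part, $|x-y|=|x|(1+o(1))$ and the source time is $\tau(1+o(1))$. By Lemma \ref{kernel}, the integrals of $(\ep u^0)_+^q$ and $|\ep u^0|^q$ over this part both equal $\ep^q\tau^{-\kappa}(\|MG_1\|_q^q+o(1))$. Under \eqref{boot}, the integral of $U^q$ over this part is at most
\[
C_K\mu^q\int_0^{T_*^{1/2+\delta}}(\sqrt\tau+\lambda)^{2-pq}\dd\lambda\le(C_K\delta+o(1))\mu^q\Lambda .
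\]
We use $(\ep u^0)_+\le|u|\le\ep|u^0|+U$ and Minkowski's inequality. As $\delta\to0$, the inner part yields $c_G\hat s^{-\kappa}$.

In the outer part, $u^0$ is exponentially small. In (H), put $y=T_*\eta$. For almost every $\eta$, the limiting source point lies either in the limit domain or outside its closure; in the second case $u$ eventually vanishes. The functions $|\eta|^{-pq}|\xi-\eta|^{-1}\mathbf 1_{|\eta|\le\bar s}$ are uniformly integrable for $\xi$ away from zero. So the outer part yields the integral in \eqref{limH}.

In (I), the set $|y|\ge|x|/2$ contributes $O(K^q/\Lambda)$ to $v_\ep$ under \eqref{boot}, by Newton's theorem. In the remaining set, put $y=T_*^{1/2+\ell'}\omega'$. Then $\dd y=\Lambda|y|^3\dd\omega'\dd\ell'$. The quotient $|x|/|x-y|$ is at most $2$ and tends to $1$ for $\ell'<\ell$. As $\delta\to0$, this yields the integral in \eqref{limI}.
\end{proof}

\subsection{The lower bound for the lifespan}

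\begin{proposition}\label{lower}
In all four cases, $\liminf_{\ep\to0}s_\ep\ge s_*$.
\end{proposition}

\begin{proof}
Otherwise, $s_\ep\le s_2<\bar s<s_*$ along a sequence. In this proof, $C$ may depend on $\bar s$ but not on $K$. By Lemma \ref{lemW} and the blow-up alternative, $\|U\|_T\to\infty$ as $T\uparrow T_\ep$. For any $K>0$, we may therefore choose $T<T_\ep$ with $\|U\|_T=K\mu$. After passing to a subsequence, $T=\ft(s_1+o(1))$ with $0\le s_1\le s_2$. Let
\[
w_\ep(s)=\sup\{\rho V/h(\tau):\tau=\ft(s),\ t\le T\}\le C_K ,
\]
with $w_\ep(s)=0$ if the set is empty. We claim that $\limsup w_\ep(s)\le C$ for $0<s<s_1$.

Fix $\tau=\ft(s)$. By Lemma \ref{lemW},
\[
\rho V\le C\ep^q\tau^{-\kappa}+C\mu^q\int_0^T(\sqrt\tau+\lambda)^{2-aq}\,Y_\ep(\lambda)^q\dd\lambda,
\]
where $Y_\ep(\lambda)\le K$ is the supremum of $\mu^{-1}\rho^aU$ over $|y|=\lambda$, $|t'-\tau|\le\lambda$, $t'\le T$. Substitute $\lambda=\sqrt\tau\,r$ in (P) and (C), $\lambda=T_*r$ in (H), and $\lambda=T_*^{1/2+r}$ in (I). In (I), the values $r\notin(0,1/2)$ contribute only $O(K^q)=o(\Lambda)$ to the integral.

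For each remaining $r>0$, Proposition \ref{limit} and the regularity of $\su$ on $(0,\bar s]$ give $\limsup Y_\ep\le C$. In (H), we must also consider points that approach the boundary $s=|\xi|$. Their retarded time is $o(T_*)$, so Lemma \ref{lemD} and \eqref{major} give $\mu^{-1}\rho^aU\le C+o(1)$ at such points. The claim now follows from the reverse Fatou lemma.

Finally, apply Lemma \ref{lemD} with $f=C\ep^p\mathbf 1_{\sigma\le\tau_R}+C(w_\ep h)^p$. Since $\ep^pk(T,1)\lesssim\mu$ and $h(1)^p=o(\mu)$, we obtain
\[
K=\mu^{-1}\|U\|_T\le C+C\int_0^{\bar s}w_\ep^p\,(\psi+\psi_\ep)\dd s+o(1).
\]
For $s>s_1$, $w_\ep(s)$ is eventually zero. By the claim, the upper limit of the right-hand side is bounded independently of $K$. This is a contradiction for large $K$.
\end{proof}

Put $s^*=\limsup_{\ep\to0}s_\ep$, and fix a sequence along which $s_\ep\to s^*$. The first assertion of Proposition \ref{limit} holds along it for every $s_1<s^*$. It remains to show that $s^*\le s_*$ and, in the subcritical case, that $s^*<\infty$.

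\subsection{Subcritical case}

\begin{proof}[Proof of Theorem \ref{thm2} for $pq\ne3$]
Let $s<s^*$. By Fatou's lemma, \eqref{apriori} passes to the limit with $T$ replaced by $s$. In (P), it holds for $(\su,\sv)$ and all $r\ge\sqrt s$. In (H), it holds for $(|\xi|^{-p}\su,|\xi|^{-1}\sv)$ and $r=s$. Keep only the explicit terms of \eqref{limP} or \eqref{limH}, and take $r=\sqrt s$ or $r=s$, respectively. We obtain
\[
c_Ds^{\Gamma_D}+c_Ws^{p\Gamma_W}\le C\qquad(s<s^*).
\]
At least one coefficient is positive, and the corresponding exponent is positive. Hence $s^*<\infty$.

\medskip\noindent\underline{Case (H)}:
Fix $s<s^*$. The function $\su$ and the iterates $\su_n=\mathcal T^n0$ are nondecreasing in time. The limiting form of \eqref{apriori} therefore gives $\int|\eta|^{-pq}\su(s,\eta)^q\dd\eta<\infty$. Let $d_n=\sup\su_n(s,\cdot)$. We split the following integral at $|\xi-\eta|=|\xi|/2$, and use $\||\cdot|^{-1}*f\|_\infty\lesssim\|f\|_1^{2/3}\|f\|_\infty^{1/3}$ on the near part:
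\[
|\xi|\int\frac{\su_n(s,\eta)^q}{|\xi-\eta|\,|\eta|^{pq}}\dd\eta\le C_s\big(1+d_n^{q/3}|\xi|^{1-pq/3}\big).
\]
By \eqref{limH}, $d_{n+1}\le C_s(1+d_n^{pq/3})$. Since $pq<3$, the sequence $d_n$ is bounded. Thus $s\le s_*$, and so $s^*\le s_*$.

\medskip\noindent\underline{Case (P)}:
For $\lambda>0$, put
\[
\su^\lambda(s,\xi)=\lambda^A\su(\lambda s,\sqrt\lambda\xi),\qquad\sv^\lambda(s,\xi)=\lambda^{Aq-1}\sv(\lambda s,\sqrt\lambda\xi).
\]
This is the minimal solution of \eqref{limP} with $c_D,c_W$ replaced by $\lambda^{A-3/2}c_D$ and $\lambda^{A-p/2}c_W$. By H\"older's inequality, logarithmic convexity in $\log\lambda$ is preserved by sums, powers and integration against positive kernels. Induction over the iterates gives
\begin{equation}\label{logconvex}
\sv^\lambda\le(\sv^{\lambda_0})^{1-\theta}(\sv^{\lambda_1})^\theta,\qquad\lambda=\lambda_0^{1-\theta}\lambda_1^\theta,\quad0<\theta<1 .
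\end{equation}

Suppose that $s_*<s^*$, and fix $\lambda_1$ with $s_*<\lambda_1<\min\{s^*,2s_*\}$. Choose $\theta<2/5$ so small that $\beta=p-(p+4)\theta$ satisfies $q\beta>3$. Then choose $\lambda_0<s_*$ so close to $s_*$ that $\lambda>s_*$. We show that $\su^\lambda$ is regular on $(0,1]$, which contradicts $\lambda>s_*$. It is regular on $(0,1/2]$, because $\lambda<2s_*$.

On $[1/2,1]\times\R^3$ we have $\sv^{\lambda_0}\lesssim\langle\xi\rangle^{-1}$. By the limiting form of \eqref{apriori}, $F=\langle\xi\rangle^{-4}(\sv^{\lambda_1})^p$ is integrable there. Thus \eqref{logconvex} gives $(\sv^\lambda)^p\lesssim\langle\xi\rangle^{-\beta}F^\theta$. Since $1/(1-\theta)<5/3$, the function $\langle\xi\rangle^\beta G_s(\xi)$ belongs to $L^{1/(1-\theta)}((0,1)\times\R^3)$. H\"older's inequality and $\langle\xi\rangle\le\langle\xi-\eta\rangle\langle\eta\rangle$ now give
\[
\int_{1/2}^sG_{s-s'}*\sv^\lambda(s')^p\dd s'\lesssim\langle\xi\rangle^{-\beta}\qquad(1/2\le s\le1).
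\]
The other terms of $\su^\lambda$ are $O(\langle\xi\rangle^{-a})$ on $[1/2,1]$, as in Lemma \ref{compare}. Since $q\min\{a,\beta\}>3$, \eqref{newton} gives $\sv^\lambda\lesssim\langle\xi\rangle^{-1}$ on this interval. Then \eqref{conv} gives $\su^\lambda\lesssim\langle\xi\rangle^{-a}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} for $pq=3$]
The function $\sv$ does not depend on $\omega$. Let $s<s^*$, and suppose that $\sv\ge Z$ on $[\theta_1s,\theta_2s]\times[\ell_1,\ell_2]$, with $\theta_i,\ell_i$ as in Lemma \ref{slicing}. Apply that lemma with $T=sT_*$. By Proposition \ref{limit} and compactness, $g\ge(Z-o(1))\mu^q\Lambda$. Since $\mu^{2q}\Lambda^3T_*^q=1$, we obtain
\begin{equation}\label{Zbound}
Z^2s^q\le C,
\end{equation}
where $C$ does not depend on $s$. Now $\sv\ge c_Gs^{-\kappa}+c\,c_W^q\ell$. If $c_G>0$, then $p>2$, and so $q-2\kappa=3-2q>0$. Hence \eqref{Zbound} implies $s^*<\infty$.

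Consider \eqref{limI} for all $\ell>0$, and put $b(s,\ell)=\int_0^s\sv(s',\ell)^p\dd s'$. This function is nondecreasing in both variables. Since only one of $c_W,c_G$ is nonzero, the iterates are invariant under a scaling. This gives
\[
b(s,\ell)=\lambda^\alpha\,b(\lambda s,\lambda^{-\beta}\ell)\qquad(\lambda>0),
\]
where $(\alpha,\beta)=(0,1/p)$ if $c_G=0$, and $(\alpha,\beta)=(p\kappa-1,3-2q)$ if $c_W=0$. In both cases $\beta>0$.

Suppose that $s_*<s'<s''<s^*$. By monotonicity, $b(s',1/2)=\infty$. By scaling, $b(s'',\ell')=\infty$ for some $\ell'<1/2$. Then $\sv=\infty$ for $s\ge s''$ and $\ell>\ell'$, which contradicts \eqref{Zbound}. Hence $s^*\le s_*$.
\end{proof}

\subsection{Critical case}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that $s_*<s'<s''<s^*$. By Proposition \ref{limit}, $\underline u=\infty$ on the compact set $[s',s'']\times\{|\xi|\le1\}$. Given $Z$, we therefore have
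\[
u\ge Z\mu t^{-a/2}\qquad(e^{s'L}\le t\le e^{s''L},\ |x|\le\sqrt t)
\]
for all small $\ep$ in the sequence. If $Z$ is large, the right-hand side exceeds $\ep|u^0|$, so that $u\ge U/2$ in this region. Lemma \ref{critical} with $z=Z\mu$ gives
\[
(s''-s')L\lesssim(Z\mu)^{-N/\nu}=Z^{-N/\nu}L .
\]
This is false for large $Z$. Hence $s^*\le s_*$, and Proposition \ref{lower} completes the proof.
\end{proof}

\end{document}
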